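\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{statement}[theorem]{Statement}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\dist}{\operatorname{dist}}

\title{Conformal Zoll deformations of the four-dimensional sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A function on the round sphere is called integrable if it is the initial velocity of a conformal family of Zoll metrics. On $\Sb^2$ the integrable functions are exactly the odd ones, by theorems of Funk and Guillemin. We determine the integrable functions on $\Sb^4$ up to closure in $L^2$. Every such function is a superposition of linear functions cut off to a nested family of spherical caps, so it depends on five functions of one variable. Conversely, every such superposition with regular data is integrable. The John equations turn the second order obstruction into a commutation relation, and we find all global smooth solutions of this relation.
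\end{abstract}

\maketitle

\section{Introduction}

Deformations of the round sphere through metrics with closed geodesics have been studied by the methods of integral geometry since the work of P.~Funk \cite{F}.

Let $g$ be the standard metric of the unit sphere $\Sb^n\subset\R^{n+1}$. By a {\it Zoll metric} we mean a metric all of whose unit speed geodesics are $2\pi$-periodic. A real function $f\in C^\infty(\Sb^n)$ is called {\it integrable} if there is a smooth family of functions $\rho_t$ $(|t|<\varepsilon)$ such that
\begin{equation}\label{1.1}
\rho_0=0,\qquad \partial_t\rho_t|_{t=0}=f,\qquad e^{2\rho_t}g\ \text{ is a Zoll metric for every }t.
\end{equation}
An integrable function has zero integral over every great circle and is therefore odd \cite{F}. In two dimensions the converse was proved by V.~Guillemin \cite{G}.

\begin{theorem}\label{T1.1}
A smooth function on $\Sb^2$ is integrable if and only if it is odd.
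\end{theorem}

Much less is known for $n\ge3$. Rotationally symmetric Zoll metrics were constructed by A.~Weinstein, see \cite[Chapter 4]{B}. The linearized problem was solved by C.~Tsukamoto \cite{T1}. The work closest to ours is that of K.~Kiyohara \cite{K}. He found a second order obstruction, which shows that Theorem \ref{T1.1} fails for $n\ge3$, and studied the odd polynomials on which it vanishes. In that work the higher order terms of the deformation need not be conformal. Conformal families are the subject of the lecture \cite{T2}. If geodesics are replaced with minimal hypersurfaces, the obstruction disappears \cite{AMN}. We are not aware of a description of the smooth integrable functions in any dimension $n\ge3$.

\bigskip

We give such a description for $n=4$. For $a\in\Sb^n$ and $0<r<\pi/2$, set
$$
f_{a,r}(x)=\begin{cases}\la a,x\ra&\text{if }|\la a,x\ra|>\cos r,\\ 0&\text{otherwise.}\end{cases}
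$$
This is a linear function cut off to two antipodal caps of radius $r$. A function $f$ is called {\it layered} if, almost everywhere,
\begin{equation}\label{1.2}
f(x)=\la B,x\ra+\int_0^{\pi/2}w(r)\,f_{a(r),r}(x)\,dr,
\end{equation}
where $B\in\R^{n+1}$, $w\in L^1(0,\pi/2)$, and $a:[0,\pi/2]\to\Sb^n$ is a $1$-Lipschitz curve. The Lipschitz condition says that the caps with centers $a(r)$ and radii $r$ are nested.

Let $G$ be the Grassmannian of three-dimensional subspaces $\sigma\subset\R^{n+1}$. We always write $P=\sigma^\bot$, and $v_P$ is the orthogonal projection of a vector $v$ to $P$. The mean value of a function $u$ over the great two-sphere $\sigma\cap\Sb^n$ is denoted by $(Ru)(\sigma)$. An odd function $f$ is always extended to $\R^{n+1}\setminus\{0\}$ as a positively homogeneous function of degree $-2$. For $y\in\sigma$, define the symmetric operator $S(y)=S_\sigma(y)$ on $P$ by
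\begin{equation}\label{1.3}
\la S(y)e,e'\ra=-R\big(\la\,\cdot\,,y\ra\,\partial_e\partial_{e'}f\big)(\sigma)\qquad(e,e'\in P).
\end{equation}

\begin{theorem}\label{T1.2}
For a smooth odd function $f$ on $\Sb^4$, the following conditions are equivalent:
\begin{enumerate}
\item $f$ is a limit in $L^2(\Sb^4)$ of integrable functions;
\item for every $\sigma\in G$, the operators $S_\sigma(y)$ $(y\in\sigma)$ commute;
\item $f$ is layered.
\end{enumerate}
In particular, every integrable function on $\Sb^4$ is layered.
\end{theorem}

Thus the arbitrary odd function of Theorem \ref{T1.1} is replaced with functions of one variable. The next consequence is false on $\Sb^2$, where $x_1x_2x_3$ is integrable.

\begin{corollary}\label{C1.3}
If an integrable function on $\Sb^4$ is invariant under a subgroup of $O(5)$ that has no invariant line, then it is zero.
\end{corollary}

The main part of Theorem \ref{T1.2} is the implication $(2)\Rightarrow(3)$. The implication $(3)\Rightarrow(1)$ rests on the following extension of Weinstein's construction, in which $a$ is constant.

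\begin{theorem}\label{T1.4}
Let $n\ge4$. If $w\in C_0^\infty(0,\pi/2)$ and $a$ is a smooth curve with $|a'|<1$, then the function \eqref{1.2} is integrable.
\end{theorem}

Let us say what remains open. Integrable functions satisfy (2) for every $n\ge4$, but we solve (2) only for $n=4$; for $n=3$ the condition is empty. A smooth layered function with irregular data $(a,w)$ is shown only to be a limit of integrable functions. Families leaving the conformal class are not considered.

Section \ref{S2} contains the proofs of Theorem \ref{T1.2} and Corollary \ref{C1.3}. Theorem \ref{T1.4} is proved independently in Section \ref{S3}.

\section{Proof of Theorem \ref{T1.2}}\label{S2}

\subsection{Preliminaries}
For an odd function $f$, put
$$
W=R(\nabla f):G\to\R^{n+1},
$$
where $\nabla$ is the Euclidean gradient. The spherical gradient of a function $f$ on $\Sb^2$ has the same integral as $2fx$. Since $f$ has degree $-2$, this gives $W(\sigma)\in P$. The spherical distance from a unit vector $a$ to $\sigma$ is denoted by $\dist(a,\sigma)$.

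\begin{lemma}\label{L2.1}
Let $n=4$. The map $f\mapsto W$ extends to a bounded injective operator from odd $L^2$ functions to $L^2(G;\R^5)$. It sends $\la B,x\ra$ to $B_P$, and $f_{a,r}$ to $a_P\,\mathbf 1_{\{\dist(a,\sigma)<r\}}$.
\end{lemma}

\begin{proof}
On spherical harmonics of even degree $k$, the operator $R^*R$ is multiplication by the mean of the normalized zonal harmonic over a great two-sphere through its pole. This harmonic is $P'_{k+1}(t)/P'_{k+1}(1)$, where $P_{k+1}$ is the Legendre polynomial. By the Archimedes theorem, the mean is $2/((k+1)(k+2))$. Hence $\|Ru\|_{L^2}$ is equivalent to $\|u\|_{H^{-1}}$ for even $u$. Together with $\la\nabla f,x\ra=-2f$, this proves the first assertion.

Let $f=t\psi(t^2)$ on the sphere, where $t=\la a,x\ra$ and $\psi$ is smooth. At points of $\sigma\cap\Sb^4$ we have $(\nabla f)_P=(t\psi(t^2))'a_P$. The Archimedes theorem gives $W=\psi(|a_\sigma|^2)a_P$. It remains to take $\psi=1$, and to let $\psi$ tend to a step function.
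\end{proof}

Fix $\sigma$. Nearby subspaces are graphs $\sigma_X$ of linear maps $X:\sigma\to P$. For a function $\Phi$ on $G$, set
$$
\widehat\Phi(X)=\det(I+X^*X)^{-1/2}\,\Phi(\sigma_X).
$$
For $e\in P$ and $y\in\sigma$, let $\partial_{e,y}$ be the derivative in $X$ along the map $x\mapsto\la x,y\ra e$. We say that $\Phi$ satisfies the {\it John equations} if, in every such chart,
\begin{equation}\label{2.1}
J\widehat\Phi=0\quad\text{for all operators}\quad J=\partial_{e,y}\partial_{e',y'}-\partial_{e',y}\partial_{e,y'}.
\end{equation}
If $u$ is extended with degree $-3$, then $\widehat{Ru}(X)$ is the mean of $u(x+Xx)$ over $x\in\sigma\cap\Sb^n$. A derivative in $X$ therefore produces a moment of a derivative of $u$; compare \cite[Section 2]{KMSS} for lines. In particular, $Ru$ satisfies \eqref{2.1}. This is the elementary half of the classical range theorems \cite{J,Gr}. In the same way, using $W\in P$ for the last term,
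\begin{equation}\label{2.2}
\partial_{e,y}\widehat W(0)=-S(y)e-\la W,e\ra y.
\end{equation}

\begin{lemma}\label{L2.2}
Let $f$ be smooth and odd. If $|W|^2$ satisfies the John equations, then the operators $S_\sigma(y)$ commute for every $\sigma$.
\end{lemma}

\begin{proof}
We have $\widehat{|W|^2}=\det(I+X^*X)^{1/2}|\widehat W|^2$. The first factor is $1+\frac12|X|^2+O(|X|^4)$, and $J|X|^2=0$. Hence $J|\widehat W|^2=0$ at $X=0$. Since $J\widehat W=0$, formula \eqref{2.2} turns this into
$$
\la S(y)e,S(y')e'\ra-\la S(y)e',S(y')e\ra=0.\qedhere
$$
\end{proof}

\begin{lemma}\label{L2.3}
Let $\Sigma\subset\Sb^3$ be a piece of a smooth surface without umbilic points, on which a nonzero quadratic form $T$ vanishes. If a polynomial of degree at most two vanishes on $\Sigma$, then its linear part is zero and its quadratic part is a combination of $T$ and $|\xi|^2$.
\end{lemma}

\begin{proof}
No open part of $\Sigma$ lies in an affine hyperplane. Hence $T$ has rank at least three. The complex cone $T=0$ is then irreducible and normal \cite[Exercise II.6.5]{H}, and the cone over $\Sigma$ is Zariski dense in it. On the latter cone the given equation reads $Q(\xi)+|\xi|\,l(\xi)=0$, where $Q$ is a quadratic form and $l$ is the linear part.

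If $l\ne0$, the rational function $-Q/l$ on the complex cone has the polynomial square $\la\xi,\xi\ra$. By normality and homogeneity, it is a linear form. This form equals $1$ on $\Sigma$, which is impossible. So $l=0$, and $T$ divides $Q$.
\end{proof}

\subsection{Necessity}
We prove $(1)\Rightarrow(2)$. The computation on a single great circle is the conformal case of Kiyohara's obstruction. Averaging it over two-spheres makes it local.

Let $n\ge4$, and let $\rho_t=tf+t^2k+O(t^3)$ satisfy \eqref{1.1}. Given a great circle $\gamma(s)$, let $\gamma_t$ be the unit speed geodesic of $e^{2\rho_t}g$ with the same initial point and direction. It is a critical point of the energy, and its energy is $2\pi$. Hence $\int(\partial_t\rho_t)(\gamma_t)\,ds=0$; all integrals in $s$ are over $[0,2\pi]$. One more differentiation gives
\begin{equation}\label{2.3}
\int\big(2k+df(Y)\big)\,ds=0,\qquad Y=\partial_t\gamma_t|_{t=0}.
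\end{equation}

Write $Y=y\gamma'+Y_\bot$ and $E=\nabla f(\gamma)=E_\parallel+E_\bot$, where $\bot$ marks the component orthogonal to the plane of $\gamma$. The speed condition and the geodesic equation give
$$
y'=-f,\qquad Y_\bot''+Y_\bot=E_\bot.
$$
The function $E$ is $\pi$-periodic. The operator
$$
(\Gamma u)(s)=\tfrac14\int|\sin(s-s')|\,u(s')\,ds'
$$
multiplies $e^{ijs}$ by $(1-j^2)^{-1}$ for even $j$. So $Y_\bot-\Gamma E_\bot$ is a first harmonic, and it is orthogonal to $E_\bot$. Since $\int yf'\,ds=\int f^2ds$, formula \eqref{2.3} becomes
$$
\int\la E_\bot,\Gamma E_\bot\ra\,ds=-\int(2k+f^2)\,ds.
$$
Next, $E_\parallel=f'\gamma'-2f\gamma$. Identify the plane of $\gamma$ with $\mathbb C$ and write $f(\gamma)=\sum f_je^{ijs}$, with $j$ odd. Then $E_\parallel=-\sum(j+2)f_je^{i(j+1)s}$. Since $|f_j|=|f_{-j}|$,
$$
\int\la E_\parallel,\Gamma E_\parallel\ra\,ds=-2\pi\sum\Big(1+\frac2j\Big)|f_j|^2=-\int f^2\,ds.
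$$
Adding the last two formulas, we obtain
$$
\frac14\iint|\sin(s-s')|\,\big\la\nabla f(\gamma(s)),\nabla f(\gamma(s'))\big\ra\,ds\,ds'=-2\int(k+f^2)\,ds.
$$

Now average over the great circles of $\sigma\cap\Sb^n$. By the Blaschke--Petkantschin formula \cite[Section 7.2]{SW}, the mean of $\iint|\sin(s-s')|\,F(\gamma(s),\gamma(s'))\,ds\,ds'$ equals $\frac1{2\pi}\int_{\Sb^2\times\Sb^2}F$. The result is
\begin{equation}\label{2.4}
|W|^2=-2R(k+f^2).
\end{equation}
Thus $|W|^2$ satisfies the John equations for every integrable $f$. For $n=4$, convergence of $f$ in $L^2$ implies convergence of $|W|^2$ in $L^1$, by Lemma \ref{L2.1}. The linear equations \eqref{2.1} pass to the limit, and Lemma \ref{L2.2} gives (2).

\subsection{Main Lemma}
From now on $n=4$, so $\dim P=2$. Let $\Omega\subset G$ be the open set where some $S(y)$ is not scalar. For $a\in\Sb^4$ and $0<r<\pi/2$, the hypersurface
$$
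L(a,r)=\{\sigma\in G\mid\dist(a,\sigma)=r\}
$$
is called a {\it leaf}.

\begin{lemma}\label{L2.4}
If $f$ satisfies {\rm(2)}, then $\Omega$ is a disjoint union of leaves $L(a,r)$, where $\pm a$ and $r$ depend smoothly on the point of $\Omega$. Moreover, $W=A_P$ for a Lipschitz map $A:G\to\R^5$ with the following properties. It is smooth on $\Omega$ and constant on each of these leaves. Its differential takes values in $\R a$ at points of $L(a,r)$, and vanishes almost everywhere outside $\Omega$.
\end{lemma}

The lemma is global. By the Chasles theorem \cite[Section 2.4]{IT}, the outlines of two confocal quadrics projected to $P$ meet orthogonally, and their intersection point $W$ is a local solution of another kind. Statement \ref{St2} below is related to the known characterizations of confocal quadrics in higher dimensions, see \cite{Gl}.

We first derive the structure equations. The indices have the ranges
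$$
c,d\in\{1,2\},\qquad j,k\in\{3,4,5\},\qquad i,l,m\in\{4,5\},
$$
and we sum over repeated indices $j,k,i,l,m$. For a moving orthonormal frame with $e_1,e_2\in P$, set $\theta_{AB}=\la de_A,e_B\ra$ and $\omega=\theta_{12}$. The forms $\theta_{cj}$ are a coframe on $G$. Let $X_{cj}$ be the dual frame. By \eqref{2.2},
\begin{equation}\label{2.5}
(dW)_P=\sum_c\theta_{cj}\,S(e_j)e_c.
\end{equation}

Let $\wt\Omega$ be the set of orthonormal pairs $(e_1,e_2)$ that are common eigenbases of the operators $S(y)$ at points of $\Omega$. It is a finite covering of $\Omega$, embedded in the Stiefel manifold. On $\wt\Omega$ we have $S(y)e_c=\la\kappa_c,y\ra e_c$ with distinct $\kappa_1,\kappa_2\in\sigma$. Define $F_c$, $\ell>0$ and the unit vector $e_3$ by
$$
F_c=W+\kappa_c,\qquad F_1-F_2=\ell e_3.
$$
The function $\ell$ is a constant multiple of the norm of the trace-free part $S^0$ of $S$. So it is Lipschitz on $G$, and $\Omega=\{\ell>0\}$. By \eqref{2.5},
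$$
\la dF_c,e_c\ra=0,\qquad\la dF_1,e_2\ra=-\ell\theta_{23},\qquad\la dF_2,e_1\ra=\ell\theta_{13}.
$$
The exterior derivatives of the equations $\la dF_c,e_c\ra=0$ are
$$
\ell\theta_{23}\wedge\omega=\la dF_1,e_j\ra\wedge\theta_{1j},\qquad
\ell\theta_{13}\wedge\omega=\la dF_2,e_j\ra\wedge\theta_{2j}.
$$
The first shows that $\omega$ is a combination of $\theta_{23}$ and the $\theta_{1j}$. The second shows that it is a combination of $\theta_{13}$ and the $\theta_{2j}$. Therefore
\begin{equation}\label{2.6}
\omega=\alpha\theta_{13}+\beta\theta_{23}.
\end{equation}
By the Cartan lemma, there are symmetric tensors $U,V$ on $\sigma$ such that
\begin{equation}\label{2.7}
\begin{aligned}
dF_1&=-\ell\theta_{23}(e_2-\alpha e_3)+\ell V_{jk}\theta_{1k}e_j,\\
dF_2&=\ell\theta_{13}(e_1+\beta e_3)+\ell U_{jk}\theta_{2k}e_j.
\end{aligned}
\end{equation}
Subtracting, we get
\begin{equation}\label{2.8}
d\ell=\ell(\alpha\theta_{23}-\beta\theta_{13}+V_{3k}\theta_{1k}-U_{3k}\theta_{2k}),\qquad
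\theta_{3i}=V_{ik}\theta_{1k}-U_{ik}\theta_{2k}.
\end{equation}
Write $\bar U=(U_{il})$, $\bar V=(V_{il})$, $u_i=U_{3i}$, $v_i=V_{3i}$. The {\it swap} $e_1\leftrightarrow e_2$ reverses $e_3$ and interchanges $\alpha\leftrightarrow\beta$, $\bar U\leftrightarrow\bar V$, $u\leftrightarrow-v$.

The Maurer--Cartan equations now read
\begin{equation}\label{2.9}
\begin{aligned}
d\theta_{13}&=\alpha\theta_{13}\wedge\theta_{23}-\theta_{1i}\wedge(v_i\theta_{13}-u_i\theta_{23})+U_{il}\theta_{1i}\wedge\theta_{2l},\\
d\theta_{23}&=\beta\theta_{13}\wedge\theta_{23}-\theta_{2i}\wedge(v_i\theta_{13}-u_i\theta_{23})+V_{il}\theta_{1i}\wedge\theta_{2l},\\
d\omega&=-\Theta,\qquad\Theta=\theta_{1j}\wedge\theta_{2j}.
\end{aligned}
\end{equation}
Substitution of \eqref{2.6} into the last equation gives
\begin{equation}\label{2.10}
\begin{gathered}
\alpha\bar U+\beta\bar V=-I,\\
X_{1i}\alpha=\alpha v_i,\quad X_{2i}\alpha=\beta v_i,\quad X_{1i}\beta=-\alpha u_i,\quad X_{2i}\beta=-\beta u_i.
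\end{gathered}
\end{equation}
By \eqref{2.8} and \eqref{2.10}, the functions $z_1=\beta/\ell$ and $z_2=-\alpha/\ell$ satisfy
\begin{equation}\label{2.11}
X_{2i}z_1=0,\qquad X_{1i}z_2=0,\qquad X_{1i}z_1=X_{2i}z_2.
\end{equation}
The same system is satisfied by the pair $W_c=\la W,e_c\ra=\la F_c,e_c\ra$, by the pair $\la B,e_c\ra$ for a constant vector $B$, and by any pair of constants.

Finally, put $\hat U=\ell U$, and let $\nabla\hat U$ be its covariant derivative in the bundle with fibers $\sigma$. The $e_k$-component of $d(dF_2)=0$ is
\begin{equation}\label{2.12}
(\nabla\hat U)_{jk}\wedge\theta_{2j}-\hat U_{jk}\,\omega\wedge\theta_{1j}
=\ell\theta_{13}\wedge(\theta_{1k}+\beta\theta_{3k})-\delta_{3k}\,d(\ell\beta\theta_{13}).
\end{equation}

Let $D_c$ be the span of $X_{c4},X_{c5}$, and let $D=D_1\oplus D_2$. An {\it orbit} is a class of points of $\wt\Omega$ joined by flows of vector fields tangent to $D_1$ or $D_2$. By Sussmann's theorem \cite{S}, every orbit is a connected immersed submanifold whose tangent spaces contain $D+[D,D]$. The closure of an orbit is a union of orbits.

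By \eqref{2.9} and \eqref{2.10}, every orbit has dimension at least five. Let $\mathcal N$ be the open set where $\bar U$ and $\bar V$ are not both scalar. There they are linearly independent, so $D+[D,D]$ is the whole tangent space. An orbit meeting $\mathcal N$ is therefore open.

\begin{statement}\label{St1}
Let an orbit $L$ avoid $\mathcal N$. Then, possibly after the swap, $U=0$ on $L$. Moreover, $\beta\ne0$, $F_2$ and $e_1+\beta e_3$ are constant on $L$. The orbit is a compact hypersurface with tangent spaces $\theta_{13}=0$, and it projects onto a leaf $L(a,r)$ with $a\parallel e_1+\beta e_3$.
\end{statement}

\begin{proof}
On $L$ we have $\bar U=pI$ and $\bar V=qI$. By \eqref{2.8},
$$
\begin{aligned}
(\nabla_{X_{1l}}\hat U)_{im}&=\ell\big[(X_{1l}p+v_lp)\delta_{im}+q(u_i\delta_{ml}+u_m\delta_{il})\big],\\
(\nabla_{X_{2l}}\hat U)_{im}&=\ell\big[(X_{2l}p-u_lp)\delta_{im}-p(u_i\delta_{ml}+u_m\delta_{il})\big].
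\end{aligned}
$$
Restricted to $D$, equation \eqref{2.12} says that the first expression vanishes and the second is symmetric in $(l,m)$. Hence $qu=0$, $X_{1l}p=-v_lp$ and $X_{2l}p=0$. The swap gives $pv=0$ and the corresponding equations for $q$. So $p$ and $q$ are constant on $L$. By \eqref{2.8}, so is the vector
$$
b=e_3-qe_1+pe_2.
$$
Thus $L$ is an open subset of the compact five-dimensional manifold
$$
M=\{(e_1,e_2)\mid\la b,e_1\ra=-q,\ \la b,e_2\ra=p\},
$$
on which the group $SO(4)$ of rotations fixing $b$ acts transitively.

We claim that $L=M$. Move a point of $L$ by a one-parameter group of rotations fixing $b$ and $e_2$. As long as the curve lies in $L$, it is tangent to $D_1$. By \eqref{2.11}, $z_2$ is locally a function of $e_2$ on $L$, where $e_2$ ranges over a three-sphere. Its gradient $\eta$ is constant along our curve, and the last equation in \eqref{2.11} gives $dz_1=\la\eta,de_1\ra$ along the curve. So $z_1$ and $z_2$ are bounded along it. By \eqref{2.10}, the same is true of
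$$
1/\ell=pz_2-qz_1.
$$
If the curve left $L$, the first such point would therefore belong to $\wt\Omega$ and to the closure of $L$. Its orbit would lie in $M$, hence be open in $M$, hence meet $L$. This is a contradiction. The same argument applies to rotations fixing $b$ and $e_1$. The stabilizers of $e_1$ and $e_2$ generate $SO(4)$, so $L=M$.

Now reflect $(e_1,e_2)\in L$ inside $P$ in the line $\R b_P$. The new pair belongs to $M=L$, so it is again an eigenbasis. It has the same vector $e_3=b-b_P$, so the eigenlines keep their order. Hence $b_P$ is parallel to $e_1$ or $e_2$, that is, $pq=0$.

After the swap we may assume $p=0$. Then $\beta q=-1$, $u=0$ and $\beta b=e_1+\beta e_3$. By \eqref{2.7}, $F_2$ is constant along $D$, hence on $L$. Since $d\la b,e_1\ra=\theta_{13}$ on $L$, the field $X_{23}$ is tangent to $L$. So $X_{23}F_2=0$, which gives $U_{33}=0$. Finally, $M$ projects onto the leaf $\{\sigma\mid|b_P|=|q|\}$.
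\end{proof}

\begin{statement}\label{St2}
If an orbit $O$ meets $\mathcal N$, then there are constants $\mu,\nu_1,\nu_2\in\R$ and $B\in\R^5$ such that
\begin{equation}\label{2.13}
z_c=\mu W_c+\la B,e_c\ra+\nu_c\qquad\text{on }O\quad(c=1,2).
\end{equation}
\end{statement}

\begin{proof}
It suffices to prove \eqref{2.13} on some open subset of $O$. Indeed, the differences $z'_c$ of the two sides satisfy \eqref{2.11}. Suppose they vanish on an open set, and move this set by a flow tangent to $D_2$. Then $z_1'=0$ on the open set swept out. There $X_{2i}z_2'=X_{1i}z_1'=0$, so $z_2'=0$ as well. The same holds for $D_1$.

Suppose first that $\alpha=0$ on an open subset of $O\cap\mathcal N$. Then $z_2=0$, and $z_1$ is constant along $D$ by \eqref{2.11}. Since $D+[D,D]$ is the whole tangent space, $z_1$ is locally constant. This gives \eqref{2.13}. The case $\beta=0$ is similar.

Otherwise we work on a small open subset of $O\cap\mathcal N$ where $\alpha\beta\ne0$. There $\bar U$ is not scalar. The map $x=e_1$ is a submersion to $\Sb^4$ with fibers tangent to $D_2$. So $F_1$ and $z_1$ are functions of $x$. Let $Y=\operatorname{grad}z_1+z_1x$, the gradient being taken on $\Sb^4$. Since $\la dF_1,x\ra=\la dY,x\ra=0$, we have
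$$
dF_1=H\,dx,\qquad dY=H'\,dx
$$
with symmetric operators $H(x),H'(x)$ on $x^\bot$. Evaluating the first equation on $X_{23}$ gives
$$
(H+z_1^{-1})e_2=\alpha z_1^{-1}e_3\ne0.
$$
The vector $e_2$ maps the fiber over $x$ onto a surface $\Sigma$ in the unit sphere of $x^\bot$. Its normal is $e_3$, and its shape operator is $\bar U$ by \eqref{2.8}. Thus $\Sigma$ and the form $T$ of the operator $H+z_1^{-1}$ satisfy the hypotheses of Lemma \ref{L2.3}.

Put $\nu_2=z_2-\la Y,e_2\ra$. By \eqref{2.11}, $X_{2i}\nu_2=X_{1i}z_1-\la Y,e_i\ra=0$, so $\nu_2$ is a function of $x$. Applying $X_{1i}$, we get
$$
\la H'e_2+\operatorname{grad}\nu_2,\,e_i\ra=0.
$$
Hence the polynomial $\frac12\la H'\xi,\xi\ra+\la\operatorname{grad}\nu_2,\xi\ra$ is constant on $\Sigma$. By Lemma \ref{L2.3}, $\nu_2$ is constant and $H'=\mu H+\nu_1I$. The functions $\mu(x),\nu_1(x)$ are smooth because $H$ is not scalar. Differentiating $dY=\mu\,dF_1+\nu_1dx$, we obtain
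$$
d\mu\wedge dF_1+d\nu_1\wedge dx=0.
$$

Suppose $d\mu\ne0$ at some $x$. Evaluating this identity on two vectors of $\ker d\mu$ shows that $d\nu_1$ vanishes on $\ker d\mu$. Evaluating it on one such vector and a transversal one shows that $H$ is scalar on $\ker d\mu$. So $H$ is a scalar operator plus an operator of rank at most one. Then $\Sigma$ lies in an affine hyperplane, a contradiction. Hence $\mu$ and $\nu_1$ are constant, and $Y=\mu F_1+\nu_1x+B$. The components along $e_1$ and $e_2$ give \eqref{2.13}.
\end{proof}

\begin{statement}\label{St3}
The set $\mathcal N$ is empty.
\end{statement}

\begin{proof}
Let an orbit $O$ meet $\mathcal N$. We first show that $O$ is closed in $\wt\Omega$. Suppose that $m_0$ is a boundary point of $O$. Its orbit $L$ is not open, so Statement \ref{St1} applies. We may assume that $U=0$ on $L$.

Set $\epsilon=X_{23}\beta+\beta U_{33}$. By \eqref{2.8}, $X_{23}z_1=\beta z_2+\epsilon/\ell$. By \eqref{2.13}, $X_{23}z_1=\beta(z_2-\nu_2)$ on $O$. So $\epsilon=-\nu_2\beta\ell$ on $O$ and, by continuity, at $m_0$. But $\epsilon=0$ and $\beta\ne0$ on $L$. Therefore $\nu_2=0$, and $\epsilon=0$ on $O$. Evaluating \eqref{2.12} on the pairs $(X_{13},X_{2j})$, we find
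$$
\begin{gathered}
(\nabla_{X_{13}}\hat U)_{il}=-\beta\hat U_{il},\qquad
(\nabla_{X_{13}}\hat U)_{i3}=-2\beta\hat U_{i3},\\
(\nabla_{X_{13}}\hat U)_{33}=\ell\epsilon-3\beta\hat U_{33}.
\end{gathered}
$$
On $O$ this is a homogeneous linear system along the trajectories of $X_{13}$.

Let $\mathcal C$ be a collar of $L$ swept by short trajectories of $X_{13}$, so thin that $\bar V\ne0$ in it. Start at a point of $O\cap\mathcal C$ and move along the trajectory towards $L$. At the first point outside $O$, Statement \ref{St1} gives $U=0$, because $\bar V\ne0$. By the linear system, $U=0$ at the starting point. Thus $U=0$ on $O\cap\mathcal C$.

By \eqref{2.8} and \eqref{2.10}, the vector $b'=e_1+\beta e_3$ is then constant along $D$ in $O\cap\mathcal C$. Take $m\in O$ close to $m_0$. While a curve from $m$ tangent to $D$ stays in $\mathcal C$, it satisfies
$$
\la b'(m),e_1\ra=1,\qquad\la b'(m),e_2\ra=0.
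$$
These equations define a five-dimensional submanifold of the Stiefel manifold close to $L$. Its intersection with $\wt\Omega$ lies in a compact part of $\mathcal C$. So the whole orbit of $m$ lies in this submanifold, whereas $O$ is open. This contradiction shows that $O$ is closed.

By \eqref{2.13}, $z_1$ and $z_2$ are bounded on $O$. So $|\omega|\le C\ell$ there. Let $\chi$ be a smooth function that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. The function $\chi_\delta=\chi(\ell/\delta)$ has compact support in $O$. The Stokes formula and \eqref{2.9} give
$$
\int_O\chi_\delta\,\Theta^3=\int_Od\chi_\delta\wedge\omega\wedge\Theta^2.
$$
The integrand on the right is bounded uniformly in $\delta$ and is supported in $\{0<\ell\le2\delta\}$. So the right-hand side tends to zero as $\delta\to0$. But $\Theta^3$ is a nonzero constant multiple of the volume form, so the left-hand side has a nonzero limit. This is a contradiction.
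\end{proof}

\begin{proof}[Proof of Lemma \ref{L2.4}]
By Statements \ref{St1} and \ref{St3}, every orbit projects onto a leaf. The covering transformations preserve orbits, so these leaves partition $\Omega$. Exactly one of $U,V$ vanishes at each point of $\wt\Omega$, and the choice is locally constant. Use the ordering for which $U=0$, and set $A=F_2$. Then $A$ is well defined and smooth on $\Omega$, and
$$
W=A_P,\qquad dA=\ell\theta_{13}(e_1+\beta e_3).
$$
The leaf has $a=\pm(e_1+\beta e_3)/\sqrt{1+\beta^2}$ and $\cot r=|\beta|$. Since $\la(\nabla S)(e_3)e_1,e_2\ra=\ell\omega$, the function $\ell\beta$ is bounded. Hence $dA$ is bounded on $\Omega$.

The map $\bar A=W+\frac12\operatorname{tr}S(e_j)\,e_j$ is smooth on $G$, and $A-\bar A=-\ell e_3/2$ on $\Omega$. Set $A=\bar A$ outside $\Omega$. Then $A-\bar A$ is Lipschitz. At almost every point outside $\Omega$, both $d(A-\bar A)$ and $\nabla S^0$ vanish. By \eqref{2.5},
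$$
\la d\bar A,e_c\ra=\sum_d\theta_{dj}\la S^0(e_j)e_d,e_c\ra.
$$
At such a point, this formula and its exterior derivative give $(d\bar A)_P=0$ and $\la d\bar A,e_j\ra\wedge\theta_{cj}=0$ for $c=1,2$. So each form $\la d\bar A,e_j\ra$ is a combination of the $\theta_{1k}$ and also a combination of the $\theta_{2k}$. Therefore $d\bar A=0$ there.
\end{proof}

\subsection{Sufficiency}
We prove $(2)\Rightarrow(3)$, and then $(3)\Rightarrow(1)$.

\begin{statement}\label{St4}
If the leaves $L(a,r)$ and $L(a',r')$ are disjoint, then the distance $d$ between $\pm a$ and $\pm a'$ in $\R P^4$ is less than $|r-r'|$.
\end{statement}

\begin{proof}
Choose the signs so that $\dist(a,a')=d\le\pi/2$, and suppose $|r-r'|\le d$. If $d\le r+r'$, take $x$ at distances $r,r'$ from $a,a'$. Let $\sigma$ be spanned by $x$ and two vectors orthogonal to $a,a',x$. If $d>r+r'$, then $d<\pi-r-r'$, and there is a point $x$ at distances $\pi/2-r$, $\pi/2-r'$ from $a,a'$. Let $P$ be spanned by $x$ and a vector orthogonal to $a,a',x$. In both cases $\sigma$ lies on both leaves.
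\end{proof}

So the leaves in $\Omega$ are determined by their radii, and $|da|\le|dr|$ on $\Omega$. If $dr$ vanished at a point, then $da$ would vanish too. Differentiating the identity $\dist(a,\sigma)=r$, we would get a critical point of the distance to a fixed vector with a value in $(0,\pi/2)$, which is impossible. Thus $r$ is a submersion of $\Omega$ onto an open set $\mathcal I\subset(0,\pi/2)$, and $\pm a$ and $A$ are smooth functions of $r\in\mathcal I$.

Extend $\pm a(r)$ to a $1$-Lipschitz curve on $[0,\pi/2]$ by continuity and geodesic interpolation, and lift it to $\Sb^4$. By Lemma \ref{L2.4},
$$
A'(r)=-w(r)a(r)\qquad(r\in\mathcal I)
$$
for some function $w$. Put $w=0$ outside $\mathcal I$. A smooth path from a subspace containing $a(0)$ to a subspace orthogonal to $a(\pi/2)$ meets every $L(a(r),r)$. Since $A$ is Lipschitz, it follows that $w\in L^1$.

For a measurable set $\mathcal J\subset\mathcal I$, define
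$$
A_{\mathcal J}(\sigma)=\int_{\mathcal J}w(r)a(r)\,\mathbf 1_{\{\dist(a(r),\sigma)<r\}}\,dr.
$$
By Statement \ref{St4}, the function $r-\dist(a(r),\sigma)$ is strictly increasing on $\mathcal I$. If $\mathcal J=[r_1,r_2]$, then $A_{\mathcal J}$ is continuous. It equals $A-A(r_2)$ on the union of the leaves with $r\in\mathcal J$, and is locally constant elsewhere. Exhausting $\mathcal I$ by such intervals, we get $dA_{\mathcal I}=\mathbf 1_\Omega\,dA=dA$ in the sense of distributions. So $A=B+A_{\mathcal I}$ with a constant vector $B$. By Lemma \ref{L2.1}, the function \eqref{1.2} has the same transform $W=A_P$ as $f$, and therefore equals $f$. This proves (3).

Now let $f$ be layered. Approximate $w$ in $L^1$ by functions from $C_0^\infty(0,\pi/2)$. Approximate $a$ uniformly by smooth curves of speed less than one: mollify $a(\vartheta r)$ with $\vartheta<1$ and project to the sphere. Since $f_{a,r}\in L^2$ depends uniformly continuously on $(a,r)$, the corresponding functions \eqref{1.2} converge to $f$ in $L^2$. They are integrable by Theorem \ref{T1.4}. This finishes the proof of Theorem \ref{T1.2}.

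\begin{proof}[Proof of Corollary \ref{C1.3}]
The group preserves $\Omega$ and its leaves. There is only one leaf of each radius $r\in\mathcal I$, so the line $\R a(r)$ is invariant. Hence $\mathcal I$ is empty and $f=\la B,x\ra$. The vector $B$ is invariant, so $B=0$.
\end{proof}

\section{Proof of Theorem \ref{T1.4}}\label{S3}

Let $C_r$ be the closed cap with center $a(r)$ and radius $r$. Choose $0<r_1<r_2<\pi/2$ with $\operatorname{supp}w\subset(r_1,r_2)$, and put $C=C_{r_2}$. Since $|a'|<1$, the spheres $\partial C_r$ foliate the annulus between $\partial C_{r_1}$ and $\partial C$. Using the orthogonal trajectories of this foliation, write
$$
g=N^2dr^2+g_r,\qquad N>0,
$$
where $g_r$ is a round metric on $\Sb^{n-1}$. Set $b(r)=w(r)\sin r$. For small $t$, define
$$
g_t=(N+tb)^2dr^2+g_r
$$
on the annulus. On the antipodal annulus, let $g_t$ be the pullback of $g_{-t}$ under the antipodal map. Elsewhere put $g_t=g$.

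Let $A(x)=B+\int_0^{\pi/2}w(r)a(r)\,\mathbf 1_{\{x\in C_r\cup(-C_r)\}}\,dr$. This is a smooth even map, and $f=\la A(x),x\ra$. On the annulus, $dA=-wa\,dr$ and $\la a,dx\ra=-N\sin r\,dr$. So the tangential part $\zeta$ of $A$ satisfies $\mathcal L_\zeta g=2Nb\,dr^2-2fg$ there. Consequently, on the whole sphere,
\begin{equation}\label{3.1}
\partial_tg_t|_{t=0}=2fg+\mathcal L_\zeta g.
\end{equation}

\begin{statement}\label{St5}
The metrics $g_t$ are conformally flat.
\end{statement}

\begin{proof}
The spheres $\partial C_r$ are umbilic. Hence $g_r=\lambda^2g_*$, where $g_*=g_{r_1}$ and $\lambda$ is a positive function on the annulus. Consider a metric $\phi^2dr^2+g_*$. Its leaves are totally geodesic and have constant curvature, and its remaining curvature components are $-\phi^{-1}\operatorname{Hess}_*\phi$. Its Weyl tensor therefore vanishes if and only if $\operatorname{Hess}_*\phi$ is proportional to $g_*$ on every leaf.

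This condition is linear in $\phi$. It holds for $\phi=N/\lambda$, because $g$ is conformally flat. It holds for $\phi=1/\lambda$, because $g_*$ and $\lambda^2g_*$ are Einstein metrics in dimension $n-1\ge3$. So it holds for $\phi=(N+tb)/\lambda$.
\end{proof}

\begin{statement}\label{St6}
For small $t$, $g_t$ is a Zoll metric.
\end{statement}

\begin{proof}
Let $(p_r,p)$ be a $g_t$-unit covector over the annulus, where $p$ is the part tangent to the leaf. Put $K=p_r/(N+tb)$, so that $K^2=1-|p|^2_{g_r}$. The $g$-unit covector $(NK,p)$ determines an oriented great circle $\gamma$. Let $a_\gamma$ be the projection of $a$ to the plane of $\gamma$. Then
$$
K^2=\Delta_r(\gamma),\qquad\Delta_r(\gamma)=\frac{|a(r)_\gamma|^2-\cos^2r}{\sin^2r}.
$$
The variables $(r,\gamma,K)$ identify the unit cotangent bundle of the annulus with the hypersurface $K^2=\Delta_r(\gamma)$.

Where $K\ne0$, we can use $r$ as time. The geodesic flow then has the Hamiltonian $-p_r=-NK-tbK$. For fixed $r$ and either sign of $K$, the map from $T^*\partial C_r$ to the symplectic manifold of oriented great circles is symplectic. It is constant along the flow of $-NK$. Therefore $\gamma$ evolves with the Hamiltonian $-tbK$. Let $\Xi_r$ be the Hamiltonian vector field of $\Delta_r$. After a change of time, the geodesics are the trajectories of the smooth system
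\begin{equation}\label{3.2}
\dot r=2K,\qquad\dot\gamma=-t\,b(r)\,\Xi_r(\gamma),\qquad\dot K=(\partial_r\Delta_r)(\gamma).
\end{equation}
By continuity this remains true at $K=0$. The right-hand side does not vanish there, because $\partial C_r$ is strictly convex.

The system \eqref{3.2} is preserved by reversing time and changing the signs of $K$ and $t$ simultaneously. Inside $C_{r_1}$ the circle $\gamma$ does not change. Hence, if a geodesic of $g_t$ enters $C$ along $\gamma_0$ and leaves it along $\gamma_1$, then the geodesic of $g_{-t}$ entering along $\gamma_1$ leaves along $\gamma_0$.

For small $t$, no geodesic is trapped in $C$ or $-C$. A geodesic that enters $C$ along $\gamma_0$ leaves it along some $\gamma_1$ and follows $\gamma_1$ to $-C$. There it meets a copy of $g_{-t}$, so it leaves $-C$ along $\gamma_0$ and closes up. The remaining geodesics are great circles. These closed geodesics form a smooth connected family parameterized by $\gamma_0$. By the first variation formula they have the same length. The length is $2\pi$, since some great circles miss $C\cup(-C)$.
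\end{proof}

By Kuiper's theorem \cite{Ku} and Statement \ref{St5}, there are conformal diffeomorphisms $\Phi_t:(\Sb^n,g)\to(\Sb^n,g_t)$. Normalize them to be the identity near a point outside $C\cup(-C)$. They are obtained by integrating the flat conformal Cartan connection of $g_t$, so they depend smoothly on $t$, and $\Phi_0$ is the identity. Write $\Phi_t^*g_t=e^{2\rho_t}g$. These are Zoll metrics by Statement \ref{St6}.

By \eqref{3.1}, the tensor $2(\partial_t\rho_t|_{t=0}-f)g$ is a Lie derivative of $g$. The corresponding vector field is conformal, so $\partial_t\rho_t|_{t=0}-f$ is a linear function. We remove this function by composing $\Phi_t$ with a one-parameter group of M\"obius transformations. The resulting family satisfies \eqref{1.1}, and Theorem \ref{T1.4} is proved.

\begin{thebibliography}{99}

\bibitem{AMN} L. Ambrozio, F.C. Marques, and A. Neves. Riemannian metrics on the sphere with Zoll families of minimal hypersurfaces. arXiv:2112.01448.

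\bibitem{B} A.L. Besse. {\em Manifolds all of whose Geodesics are Closed}. Springer, 1978.

\bibitem{F} P. Funk. \"Uber Fl\"achen mit lauter geschlossenen geod\"atischen Linien. {\em Math. Ann.}, 74:278--300, 1913.

\bibitem{Gl} A. Glutsyuk. On commuting billiards in higher-dimensional spaces of constant curvature. arXiv:1807.10567.

\bibitem{Gr} E.L. Grinberg. On images of Radon transforms. {\em Duke Math. J.}, 52:939--972, 1985.

\bibitem{G} V. Guillemin. The Radon transform on Zoll surfaces. {\em Adv. Math.}, 22:85--119, 1976.

\bibitem{H} R. Hartshorne. {\em Algebraic Geometry}. Springer, 1977.

\bibitem{IT} I. Izmestiev and S. Tabachnikov. Ivory's theorem revisited. arXiv:1610.01384.

\bibitem{J} F. John. The ultrahyperbolic differential equation with four independent variables. {\em Duke Math. J.}, 4:300--322, 1938.

\bibitem{K} K. Kiyohara. On infinitesimal $C_{2\pi}$-deformations of standard metrics on spheres. {\em Hokkaido Math. J.}, 13:151--231, 1984.

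\bibitem{KMSS} V.P. Krishnan, R. Manna, S.K. Sahoo, and V.A. Sharafutdinov. Momentum ray transforms, II: Range characterization in the Schwartz space. arXiv:1909.07682.

\bibitem{Ku} N.H. Kuiper. On conformally-flat spaces in the large. {\em Ann. of Math.}, 50:916--924, 1949.

\bibitem{SW} R. Schneider and W. Weil. {\em Stochastic and Integral Geometry}. Springer, 2008.

\bibitem{S} H.J. Sussmann. Orbits of families of vector fields and integrability of distributions. {\em Trans. Amer. Math. Soc.}, 180:171--188, 1973.

\bibitem{T1} C. Tsukamoto. Infinitesimal Zoll deformations on spheres. {\em J. Math. Kyoto Univ.}, 24:219--224, 1984.

\bibitem{T2} C. Tsukamoto. Conformal Zoll deformations on the sphere. Lecture slides, 22nd Numazu workshop, March 2015.

\end{thebibliography}
\end{document}
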